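\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\adj}{\mathbf 1_{a\sim b}}

\title{From quantum exclusion to free cumulants of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The steady state of the boundary driven quantum symmetric simple exclusion process is described by a random matrix. A joint cumulant of $n$ of its entries whose indices form $p$ disjoint loops is expected to scale as $N^{2-n-p}$, where $N$ is the length of the chain. We prove this for the lattice model, for all $n$ and $p$. We also compute the limit: it is the free cumulant of order $p$ of a family of nested projections. The estimate covers colliding indices, and gives the limit of $N^{p-2}$ times the $p$-th cumulant of traces for every $p$. The proof uses Lionni's splitting of the order of a partitioned permutation into a genus and a forest excess, together with an elliptic estimate whose weights are spanning trees.
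\end{abstract}

\tableofcontents

\section{Introduction}

The quantum symmetric simple exclusion process (QSSEP) describes fermions that hop with Brownian amplitudes along a chain placed between two reservoirs \cite{BJ19}. Averaging over the noise gives the classical exclusion process, and the model is the main test case for a quantum version of macroscopic fluctuation theory \cite{Ber,BB}. Its steady state is encoded by a random Hermitian matrix $G$ of size $N-1$. The best understood quantities are the classical cumulants of entries taken along one loop,
$$
\lim_{N\to\infty}N^{n-1}\,k_n(G_{i_1i_2},G_{i_2i_3},\dots,G_{i_ni_1}),\qquad i_a/N\to x_a .
$$
Bernard and Jin characterized these limits by exchange relations, assuming a locality conjecture \cite{BJ21}. Biane showed that the solution of these relations is the free cumulant of the indicator functions of the intervals $[0,x_a]$ \cite{Bia}. Hruza and Bernard gave a physical derivation of this fact \cite{HB}.

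One loop only describes typical behaviour. Fluctuations depend on the cumulants with several loops, that is, for a permutation $\sigma$ with $p$ cycles, on
$$
N^{n+p-2}\,k_n\bigl(G_{i_1i_{\sigma(1)}},\dots,G_{i_ni_{\sigma(n)}}\bigr).
$$
That this is the correct normalization is the fourth axiom of the structured ensembles of Bernard and Hruza \cite{BH}, a class modelled on the QSSEP. A form of this axiom has been tested on the QSSEP, and used to argue that large deviation functions are self-averaging \cite{BJSW}. We know of no proof in the literature, and of no general formula for the limit. Two things make the question difficult. The stationarity equations couple different permutations with coefficients of order one wherever indices collide, although the expected sizes differ by factors as large as $N^{n-1}$. Moreover, no solution of these equations at finite $N$ is known for general $n$.

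In this paper we prove the scaling for all $n$ and $p$, and show that the limit is a higher order free cumulant in the sense of Collins, Mingo, \'Sniady and Speicher \cite{CMSS}. The statements are in Sec.~\ref{sec:results}. They include the cumulants of every order of traces of $G$ with diagonal insertions.

The organizing idea comes from Lionni \cite{Lio}. He showed that the amount by which a partitioned permutation falls short of leading order is a sum $2g+2L$ of separately non-negative terms: the genus of a bipartite map, and the excess of a graph which is a tree at leading order. We turn this into a method for estimates on the lattice. In Sec.~\ref{sec:bounds} we bound each cumulant by a sum over spanning trees of its loops, an edge of length $r$ having weight $1/r$. When these bounds are summed over colliding indices, they give the exponent $2g+L$ (Sec.~\ref{sec:count}). This is weaker than $2g+2L$, but because the two terms are non-negative separately, it discards exactly the same contributions. The remaining terms form a triangular system, which we solve with an exact identity for nested projections (Sec.~\ref{sec:identity} and \ref{sec:proofs}).

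Some analytic tools are borrowed. The regularity argument of Sec.~\ref{sec:green} is a comparison with harmonic functions in the manner of Campanato and of Avellaneda and Lin \cite{AL}. The induction of Sec.~\ref{sec:induction} is inspired by the cluster decompositions of many-body scattering theory. Energy methods for a closely related generator were used by Marcinek and Yau \cite{MY}.

\section{Context}

\subsection{Notations}

Let $[n]=\{1,\dots,n\}$. For $\sigma\in S_n$, we write $\Pi(\sigma)$ for the partition into cycles, $\#(\sigma)$ for the number of cycles, and $|\sigma|=n-\#(\sigma)$. Partitions are ordered by refinement, with join $\vee$ and maximum $1_n$. We set $S_\pi=\{\sigma:\Pi(\sigma)\le\pi\}$. The permutations form an orthonormal basis of $\R[S_n]$, and $F_\sigma$ is the coefficient of $\sigma$ in $F$. An object defined for the labels $[m]$ is transported to any $m$-element set $A$ by the increasing bijection, and is then given a superscript $A$.

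The chain is $\Lambda=\{1,\dots,N-1\}$, with $N$ large in terms of $n$. For $i\in\Lambda^n$, put $(i\sigma)_a=i_{\sigma(a)}$ and $\Stab(i)=\{\rho:i\rho=i\}$. The tuples that are constant on the cycles of $\rho$ form the set $\Fix(\rho)$. In $[0,1]^n$ this set carries Lebesgue measure, with one coordinate per cycle. The symbol $\adj$ is the indicator of $|i_a-i_b|=1$.

Functions on $\Lambda^n$ are extended by zero to $\mathbb Z^n$. The gradient $\nabla u$ lives on edges, $|\nabla u|(y)$ is its largest modulus on the edges at $y$, and $\Delta=-\nabla^*\nabla$. Distances are in the maximum norm, and $Q_R(x)$ is the ball of radius $R$. The norms $\|\cdot\|$ and $\|\cdot\|_1$ are the unnormalized $\ell^2$ and $\ell^1$ norms.

We write $X\lesssim Y$ if $X\le CY$, with $C$ depending only on $n$ and on the boundary rates. We write $X\prec Y$ if $X\le C_\varepsilon N^\varepsilon Y$ for every $\varepsilon>0$. Both notations are uniform in the lattice variables.

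\subsection{The open quantum exclusion process}

Let $E_{jk}$ be the matrix units of $V=\mathbb C^\Lambda$. Let $\beta_1,\dots,\beta_{N-2}$ be independent complex Brownian motions with $d\beta_j\,d\bar\beta_j=dt$, and put $dh=\sum_j(E_{j+1,j}\,d\beta_j+E_{j,j+1}\,d\bar\beta_j)$. The two-point function of the QSSEP solves \cite{BJ19,BB}
\begin{equation}\label{eq:sde}
dG=-\mathrm i[dh,G]-\tfrac12[dh,[dh,G]]+\sum_{s\in\{1,N-1\}}r_s\Bigl(\varrho_sE_{ss}-\tfrac12\{E_{ss},G\}\Bigr)dt .
\end{equation}
The two rates $r_s>0$ and the two reservoir densities $\varrho_s$ do not depend on $N$. An affine change of $G$ produces any pair of densities from
$$\varrho_1=0,\qquad\varrho_{N-1}=1,$$
so we assume these values. In general, cumulants of $n\ge2$ entries acquire a factor $(\varrho_{N-1}-\varrho_1)^n$.

The compact set $0\le G\le1$ is preserved, so it carries an invariant measure. This measure is unique (Sec.~\ref{sec:equation}), and all expectations of $G$ refer to it.

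\subsection{Genus and excess}

A \emph{connected triple} for $\sigma\in S_n$ is a triple $(\rho,\pi,\tau)$ such that
$$\rho\tau=\sigma,\qquad \pi\ge\Pi(\tau),\qquad \pi\vee\Pi(\rho)=1_n .$$
Let $k=\#(\Pi(\rho)\vee\Pi(\tau))$. The genus $g$ and the excess $L$ of the triple are given by
\begin{equation}\label{eq:gL}
2g=2k+n-\#(\rho)-\#(\tau)-\#(\sigma),\qquad L=\#(\tau)-\#(\pi)-k+1 .
\end{equation}
The following is a case of \cite[Lemma 3.2]{Lio}.

\begin{lemma}\label{lem:split}
The numbers $g$ and $L$ are non-negative integers, and
\begin{equation}\label{eq:split}
\#(\rho)+2\#(\pi)-n-\#(\tau)=2-\#(\sigma)-2g-2L .
\end{equation}
\end{lemma}

\begin{proof}
By Euler's formula, $g$ is the total genus of the bipartite map $(\rho,\tau)$, and it equals the genus $g(\sigma,\tau^{-1})$ of the map $(\sigma,\tau^{-1})$. Consider the bipartite graph whose vertices are the blocks of $\pi$ and those of $\Pi(\rho)\vee\Pi(\tau)$, with one edge for each cycle of $\tau$. It is connected, and $L$ is its first Betti number. The identity follows from \eqref{eq:gL}.
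\end{proof}

A connected triple is \emph{dominant} if $g=L=0$.

\subsection{Higher order free cumulants of nested projections}

Consider projections $\mathsf P_x$, $x\in[0,1]$, such that the trace of $\mathsf P_{x_1}\cdots\mathsf P_{x_m}$ is $\min_ax_a$ and all higher order moments vanish. Let $\kappa_\sigma(x)$ be their higher order free cumulant $\kappa(1_n,\sigma)[\mathsf P_{x_1},\dots,\mathsf P_{x_n}]$ \cite{CMSS}. Its order is $\#(\sigma)$. The cumulant-moment formula of \cite[Thm.~3.1]{Lio} reads in this case
\begin{equation}\label{eq:kappa}
\kappa_\sigma(x)=\sum_{\substack{\tau\in S_n\\ g(\sigma,\tau^{-1})=0}}\ \prod_{c\in\Pi(\tau)}\min_{a\in c}x_a\ \sum_{\pi}\prod_{A\in\pi}\gamma\bigl((\sigma\tau^{-1})|_A\bigr).
\end{equation}
The inner sum is over the partitions $\pi\ge\Pi(\sigma\tau^{-1})$ such that
$$\pi\vee\Pi(\sigma)\vee\Pi(\tau)=1_n,\qquad \#(\pi)=\#(\sigma\tau^{-1})-\#(\Pi(\sigma)\vee\Pi(\tau))+1 .$$
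For $\nu\in S_m$, the weight $\gamma(\nu)$ is a signed, normalized monotone Hurwitz number of genus zero \cite{Col}:
$$
\gamma(\nu)=(-1)^{|\nu|}\frac{(2m+\#(\nu)-3)!}{(2m)!}\prod_{c\in\Pi(\nu)}\frac{(2|c|)!}{|c|!\,(|c|-1)!}.
$$
In particular $\kappa_\sigma$ is Lipschitz. For $\pi\ge\Pi(\tau)$ we put $\kappa(\pi,\tau)=\prod_{A\in\pi}\kappa^A_{\tau|_A}$, and we use the same notation for other families indexed by permutations.

We need one more description of $\kappa_\sigma$. Define formal series in $\hbar$, with values in $\R[S_n]$, by
\begin{equation}\label{eq:Phi}
\Phi_\hbar(x)=\sum_{\tau\in S_n}\hbar^{|\tau|}\,\tau\prod_{c\in\Pi(\tau)}\min_{a\in c}x_a,\qquad
\Phi_\hbar(x)\,\Phi_\hbar(1,\dots,1)^{-1}=\sum_{\pi}\prod_{A\in\pi}\hat F^A(x).
\end{equation}
The second relation, with $\pi$ running over all partitions of $[n]$, defines $\hat F$ recursively.

Take $\hbar=1/N$ and integer $Nx_a$. Let $b_a$ be the diagonal projection on the first $Nx_a$ coordinates of $\mathbb C^N$, and let $u$ be a Haar unitary. By the Weingarten formula, $\hat F_\sigma(x)$ is the joint cumulant of the $n$ entries $(ub_au^*)_{a\sigma(a)}$. It is proved in \cite{CMSS} (see also \cite[Sec.~3.2]{Lio}) that $N^{n+\#(\sigma)-2}$ times this cumulant tends to $\kappa_\sigma(x)$. Now $\hat F_\sigma$ is rational in $\hbar$, and its Taylor coefficients are continuous in $x$. Hence, on all of $[0,1]^n$,
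\begin{equation}\label{eq:haar}
\hat F_\sigma=\hbar^{n+\#(\sigma)-2}\bigl(\kappa_\sigma+O(\hbar)\bigr).
\end{equation}
If $x_a\in\{0,1\}$, one of the entries is deterministic. So for $n\ge2$, $\kappa_\sigma$ vanishes on the boundary of $[0,1]^n$.

\subsection{Tree weights}

For a set $T$ of pairs of labels, let
$$w_T(i)=\prod_{\{a,b\}\in T}\frac1{1+|i_a-i_b|}.$$
A \emph{spanning tree} of a partition $\pi$ is a set of $\#(\pi)-1$ pairs that connects its blocks. It is in particular a forest on $[n]$. We define
$$W_\pi=\sum_{T\text{ spanning tree of }\pi}w_T,\qquad W_\sigma=W_{\Pi(\sigma)} .$$
Thus $W_{1_n}=1$, and $W_\pi\gtrsim N^{1-\#(\pi)}$ on $[0,N]^n$. The weights change by a bounded factor when $i$ moves by a bounded distance.

\begin{lemma}\label{lem:weights}
Let $T$ be a forest on $[n]$, and let $x,y$ range over the integer points of $[0,N]^n$.
\begin{enumerate}
\item[(a)] If $\pi\le\pi'$, then $W_\pi\lesssim W_{\pi'}$. If $\pi'$ is obtained from $\pi$ by merging blocks along pairs with $|x_a-x_b|$ bounded, then also $W_{\pi'}(x)\lesssim W_\pi(x)$.
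\item[(b)] $\sum_yw_T(y)\prec N^{n-|T|}$. Restricting one coordinate to $\delta N\ge1$ values multiplies this bound by $\delta$.
\item[(c)] We have
$$\sum_y\frac{w_T(y)}{(1+|x-y|)^n}\prec w_T(x),\qquad \sum_y\frac{\adj(y)\,w_T(y)}{(1+|x-y|)^{n-1}}\prec w_T(x),$$
the second bound provided that no path of $T$ joins $a$ to $b$.
\item[(d)] If $|\nabla u|\le KW_\pi$ and $1\le R\le N$, then $|u(x)|\prec R^{-n}\|u\|_1+RKW_\pi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any set of pairs that connects the blocks of $\pi$ contains a spanning tree, and every factor of $w_T$ is at most $1$. This gives (a).

For (b), sum over the coordinates leaf by leaf, keeping the restricted one for last. Each edge contributes $O(\log N)$ instead of $N$.

For (c), note that if $R\ge1$ and $|y_b-x_b|\le R$, then
$$\sum_{|y_a-x_a|\le R}\frac1{1+|y_a-y_b|}\lesssim\frac{R\log N}{1+|x_a-x_b|},$$
as one sees by distinguishing whether $|x_a-x_b|\ge4R$. Summing leaf by leaf gives $\sum_{Q_R(x)}w_T\prec R^nw_T(x)$. In the second case $T\cup\{\{a,b\}\}$ is a forest, and the new edge contributes at most $2$ instead of $R$. So $\sum_{Q_R(x)}\adj w_T\prec R^{n-1}w_T(x)$. Both bounds follow by summing over dyadic $R$.

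Finally, by the $\ell^1$ Poincar\'e inequality, the means of $u$ on $Q_r(x)$ and $Q_{2r}(x)$ differ by $\lesssim r^{1-n}\sum_{Q_{2r}(x)}|\nabla u|\prec rKW_\pi(x)$. Summing over dyadic $r\le R$ gives (d).
\end{proof}

\section{The cumulants of the steady state}\label{sec:results}

\subsection{Limits at all orders}

\begin{theorem}\label{thm:entries}
For every $n\ge1$ there are a constant $c>0$ and functions $F_\sigma:\Lambda^n\to\R$, $\sigma\in S_n$, such that for all $i,j\in\Lambda^n$,
\begin{equation}\label{eq:rep}
k_n(G_{i_1j_1},\dots,G_{i_nj_n})=\sum_{\sigma:\ i\sigma=j}F_\sigma(i),
\end{equation}
and
\begin{equation}\label{eq:main}
\bigl|F_\sigma(i)-N^{2-n-\#(\sigma)}\kappa_\sigma(i/N)\bigr|\lesssim N^{1-n-c}\,W_\sigma(i).
\end{equation}
In particular, suppose that $\sigma$ has $p$ cycles, that the $i_a$ are distinct, and that $|i_a-i_b|\ge\delta N$ whenever $a$ and $b$ lie in different cycles. Then
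$$
N^{n+p-2}\,k_n\bigl(G_{i_1i_{\sigma(1)}},\dots,G_{i_ni_{\sigma(n)}}\bigr)=\kappa_\sigma(i/N)+O(\delta^{1-p}N^{-c}).
$$
\end{theorem}

The uniformity of \eqref{eq:main} allows us to sum over the indices.

\begin{theorem}\label{thm:traces}
Let $\sigma\in S_n$ have $p$ cycles. Let $h_1,\dots,h_n$ be bounded Riemann integrable functions on $[0,1]$, and put $H_a=\mathrm{diag}(h_a(j/N))_{j\in\Lambda}$. To each cycle $(a_1\cdots a_m)$ of $\sigma$ attach the trace $\Tr(H_{a_1}G\cdots H_{a_m}G)$, and call these traces $O_1,\dots,O_p$. Then
$$
\lim_{N\to\infty}N^{p-2}\,k_p(O_1,\dots,O_p)=\sum_{\substack{(\rho,\pi,\tau)\\ \text{dominant for }\sigma}}\ \int_{\Fix(\rho)}\kappa(\pi,\tau)(x)\prod_{a=1}^nh_a(x_a)\,dx .
$$
\end{theorem}

The index set is that of the moment-cumulant formula of \cite[Thm.~3.1]{Lio}: a planar bipartite map together with a tree-like partition of the cycles of $\tau$. Here each face of the map $(\sigma,\tau^{-1})$ also carries a position in $[0,1]$. Taking the $h_a$ to be indicator functions covers the traces of powers of any macroscopic block of $G$. Both theorems are proved in Sec.~\ref{sec:proofs}.

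\subsection{Small orders}

Let $x_1\le\dots\le x_n$.

\paragraph{Two and three entries.} Formula \eqref{eq:kappa} gives $\kappa_{(12)}=-\kappa_{\mathrm{id}}=x_1(1-x_2)$ for $n=2$, in agreement with the exact covariances of \cite{BJ19}. For $n=3$ it gives
$$\kappa_\sigma=(-2)^{\#(\sigma)-1}\,x_1(1-2x_2)(1-x_3).$$

\paragraph{Occupation numbers.} For $\sigma=\mathrm{id}$ the inner sum of \eqref{eq:kappa} reduces to $\pi=1_n$. So at distinct macroscopic positions,
$$N^{2n-2}\,k_n(G_{i_1i_1},\dots,G_{i_ni_n})\longrightarrow\sum_{\tau\in S_n}\gamma(\tau)\prod_{c\in\Pi(\tau)}\min_{a\in c}x_a .$$
For $n=4$ the limit is $-6x_1(5-16x_2-8x_3+24x_2x_3)(1-x_4)$.

\paragraph{Linear statistics.} The dominant triples for the identity are the $(\tau^{-1},1_n,\tau)$. Therefore, for $H=\mathrm{diag}(h(j/N))$ and every $p$,
$$N^{p-2}\,k_p(\Tr\,HG)\longrightarrow\sum_{\tau\in S_p}\int_{\Fix(\tau)}\kappa_\tau(x)\prod_{a=1}^ph(x_a)\,dx .$$

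\section{Bounding the cumulants by trees}\label{sec:bounds}

In this section we construct the functions $F_\sigma$ and prove the following.

\begin{proposition}\label{prop:bound}
There are functions $F_\sigma$ satisfying \eqref{eq:rep} such that
$$|\nabla F_\sigma|\prec N^{-n}W_\sigma,\qquad |F_\sigma|\prec N^{1-n}W_\sigma .$$
For $n=1$, the first bound is asserted only on the edges inside $\Lambda$.
\end{proposition}

\subsection{An equation in divergence form}\label{sec:equation}

\paragraph{The generator.} On $V^{\otimes n}$, let $E_j$ be the sum of the copies of $E_{j+1,j}$ acting on the $n$ factors, and put $D_jX=[E_j,X]$. For the Hilbert--Schmidt product, $D_j^*X=[E_j^*,X]$. Let $\mathsf r$ be the diagonal operator with entries $r(i)=\sum_a\sum_sr_s\mathbf 1_{i_a=s}$, and define
$$\cL X=-\tfrac12\sum_j(D_j^*D_j+D_jD_j^*)X-\tfrac12\{\mathsf r,X\}.$$
By It\^o's formula, the stationary moments $\mathsf M_n=\E[G^{\otimes n}]$ satisfy
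\begin{equation}\label{eq:moments}
\cL\mathsf M_n+\sum_{a=1}^n r_{N-1}(E_{N-1,N-1})_a\otimes\mathsf M_{n-1}^{[n]\setminus a}=0 .
\end{equation}

The operator $\cL$ is self-adjoint and non-positive. An element of its kernel commutes with $u^{\otimes n}$ for every unitary $u$, and its rows with $i_1=1$ vanish. Conjugating by permutation matrices shows that all its rows vanish. So $\cL$ is invertible, and the moments, hence the invariant measure, are unique.

It also follows that $\mathsf M_n$ is real and \emph{balanced}, meaning that it commutes with $u^{\otimes n}$ for diagonal $u$. The same holds for the tensor $\mathsf C_n$ of joint cumulants, defined by $\mathsf M_n=\sum_\pi\bigotimes_{A\in\pi}\mathsf C^A$. On balanced operators $D_j^*D_j=D_jD_j^*$, so
$$-\langle X,\cL X\rangle=\sum_j\|D_jX\|^2+\langle X,\mathsf rX\rangle .$$

\paragraph{Representatives.} For $F:\Lambda^n\to\R[S_n]$, let
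$$\sR F=\sum_{i,\sigma}F_\sigma(i)\,|i\rangle\langle i\sigma| ,\qquad \Omega(i)=\sum_{\rho\in\Stab(i)}\rho .$$
Every real balanced operator has the form $\sR F$, and
\begin{equation}\label{eq:gram}
\langle\sR F',\sR F\rangle=\sum_i\langle F'(i),\Omega(i)F(i)\rangle .
\end{equation}
Left multiplication by $P(i)=\Omega(i)/|\Stab(i)|$ is an orthogonal projection, and knowing $\sR F$ is equivalent to knowing $P(i)F(i)$ for all $i$.

To fix the other components, choose for each $i$ a tuple $\hat i\in\Lambda^n$ with distinct entries and $|\hat i-i|\le n$. Set
$$JF(i)=(1-P(i))\bigl(F(i)-F(\hat i)\bigr).$$
Since $P(\hat i)=1$, each real balanced operator has exactly one representative with $JF=0$. \emph{We define $F$ to be this representative of $\mathsf C_n$.} Then \eqref{eq:rep} holds, and $M=\sum_\pi\prod_{A\in\pi}F^A$ represents $\mathsf M_n$.

We now compute $\cL$ on representatives. The operator $E_j$ commutes with permutations of the factors, so it is enough to compute commutators with diagonal operators. For any $F$ this gives
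\begin{equation}\label{eq:D}
D_j\sR F=-\sum_a\sum_{i:\,i_a=j}\sum_\sigma\bigl(F_\sigma(i+e_a)-F_\sigma(i)\bigr)\,|i+e_a\rangle\langle i\sigma| .
\end{equation}
Apply $-D_j^*$ and sum over $j$. If the second commutator acts on the same factor as the first, it produces a Laplacian. If it acts on another factor, it produces a mixed difference and exchanges the two labels. Thus
\begin{equation}\label{eq:L}
\cL\sR F=\sR\Bigl(\Delta_rF+\sum_{a<b}\adj\,(ab)\,\square_{ab}F\Bigr).
\end{equation}
Here $\Delta_r$ is the graph Laplacian of $\Lambda^n$ minus $r(i)$. When $\{i_a,i_b\}=\{j,j+1\}$, the symbol $\square_{ab}$ denotes the product of the differences in the variables $i_a$ and $i_b$ across the edge $\{j,j+1\}$.

For $n=1$, equation \eqref{eq:moments} gives
\begin{equation}\label{eq:one}
F(i)=\frac{i-1+1/r_1}{N-2+1/r_1+1/r_{N-1}} .
\end{equation}
This proves Prop.~\ref{prop:bound} and Thm.~\ref{thm:entries} for $n=1$.

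For $n\ge2$, insert $\mathsf M_n=\sR M$ in \eqref{eq:moments} and use \eqref{eq:L}. Each term involves at most two blocks of $\pi$. Grouping by the union $C$ of these blocks, the equation becomes $\sum_{C\ne\emptyset}Y^C\otimes\mathsf M^{[n]\setminus C}=0$, where $Y^C$ collects the terms supported on $C$. By induction on $|C|$, all the $Y^C$ vanish. For $C=[n]$ this says
\begin{equation}\label{eq:cum}
-\cL\mathsf C_n=\sR S,\qquad S=\sum_{\{A,A'\}}\ \sum_{a\in A,\,b\in A'}\adj\,(ab)\,\nabla_aF^A\,\nabla_bF^{A'} .
\end{equation}
The first sum is over the partitions of $[n]$ into two blocks, and both differences are taken across the edge $\{i_a,i_b\}$.

\paragraph{A coercive form.} Define
$$\cQ(F,F')=-\langle\sR F,\cL\sR F'\rangle+\langle JF,JF'\rangle .$$
Let $\mathcal K$ be the union of the hyperplanes $i_a=i_b$, $i_a=0$ and $i_a=N$. An operator $\cA=\nabla^*(1+\sB)\nabla$, acting on vector valued functions on $\Lambda^n$, is called \emph{admissible} if:
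\begin{itemize}
\item $\sB$ is symmetric with bounded entries, and $\sB(e,e')=0$ unless the edges $e,e'$ are at bounded distance from each other and from $\mathcal K$;
\item $\langle u,\cA u\rangle\gtrsim\|\nabla u\|^2$.
\end{itemize}

\begin{lemma}\label{lem:form}
The form $\cQ$ is given by an admissible operator $\cA$. Moreover $\sB(e,e')$ is left multiplication by an element of $\R[S_{\xi(e)}]$. Here $\xi(e)$ is the partition generated by the pairs $\{a,b\}$ with $|i_a-i_b|\le C$ at an endpoint $i$ of $e$, and $C$ depends only on $n$.
\end{lemma}

\begin{proof}
In \eqref{eq:D}, the operators $|i+e_a\rangle\langle i\sigma|$ and $|i'+e_b\rangle\langle i'\tau|$ are orthogonal unless $i+e_a=i'+e_b$ and $i\sigma\tau^{-1}=i'$. In that case $\sigma\tau^{-1}$ only permutes labels whose positions differ by at most $1$. Away from $\mathcal K$, this forces $a=b$, $i=i'$ and $\sigma=\tau$.

The boundary term is $\sum_ir(i)\langle F(i),\Omega(i)F(i)\rangle$, and at a boundary site $F(i)$ is, up to sign, the gradient on an outgoing edge. Finally $JF(i)$ vanishes off $\mathcal K$, and $F(i)-F(\hat i)$ is a bounded sum of gradients. This proves the assertions on $\sB$.

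For coercivity, fix $i\in\Lambda^n$. Let $I$ be the set of sites within distance $n+1$ of some $i_a$. Let $I_a$ be the maximal interval of $I$ that contains $i_a$, and put $Q=\prod_aI_a$. The form $\cQ(F,F)$ is a sum of squares. Let $\cQ_i(F)$ be the sum of those that come from:
\begin{itemize}
\item the rows in $Q$ of $D_j\sR F$, for $\{j,j+1\}\subset I$;
\item the rows in $Q$ of the boundary term;
\item $JF(i')$, for $i'\in\Lambda^n$ with $|i'-i|\le1$.
\end{itemize}
It depends only on the restriction of $F$ to $Q$.

Suppose that $\cQ_i(F)=0$, and let $X=\sR(\mathbf 1_QF)$. Then $D_jX=0$ for $\{j,j+1\}\subset I$, and also $D_j^*X=0$ since $X$ is balanced. So $X$ commutes with the product of the unitary groups of the maximal intervals of $I$. By Schur--Weyl duality, $X=\sR(\mathbf 1_Qf)$ for a constant $f\in\R[S_n]$.

Hence $PF=Pf$ on $Q$, and $F=f$ at the tuples of $Q$ with distinct entries. The condition $JF(i')=0$ then gives $F(i')=f$ for $|i'-i|\le1$. If some $i_a$ is an end of the chain, then $Q$ contains a tuple with distinct entries and the same $a$-th entry, and the boundary term forces $f=0$. In all cases $|\nabla F|(i)=0$.

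Up to translating the intervals, there are finitely many possibilities for the finite dimensional form $\cQ_i$, and their number does not grow with $N$. Therefore $|\nabla F|(i)^2\lesssim\cQ_i(F)$. Each square of $\cQ$ occurs in a bounded number of the $\cQ_i$, so summing over $i$ concludes the proof.
\end{proof}

Since $JF=0$, equations \eqref{eq:gram} and \eqref{eq:cum} give
\begin{equation}\label{eq:div}
\cA F=\Omega S .
\end{equation}

\subsection{The Green function}\label{sec:green}

\begin{lemma}\label{lem:green}
Let $n\ge2$, let $\cA$ be admissible, and suppose that $\cA u=\nabla^*q+f$ on $\Lambda^n$. Then
$$|\nabla u|(x)\prec\sum_y\frac{|q|(y)}{(1+|x-y|)^n}+\sum_y\frac{|f(y)|}{(1+|x-y|)^{n-1}} .$$
\end{lemma}

\begin{proof}
Write $\cQ$ for the form of $\cA$. Fix $x\in\Lambda^n$, and let $\|\cdot\|_{(r)}$ be the $\ell^2$ norm on the edges that meet $Q_r(x)$.

\medskip\noindent\emph{Comparison with a harmonic function.} Suppose first that $\cA u=0$ on the box $Q=Q_R(x)\cap\Lambda^n$, with $R$ large and $R\le N/4$. Put $\cN=\|\nabla u\|_{(2R)}$. Write $u=h+v$, where $v$ is supported in $Q$ and $\Delta h=0$ on $Q$. Then $\|\nabla v\|\le\cN$ and $\|\nabla h\|_{(R)}\le\cN$. Odd reflection in the faces of $[0,N]^n$ makes $h$ harmonic on $Q_R(x)$, so
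\begin{equation}\label{eq:h}
|\nabla h|\lesssim R^{-n/2}\cN\quad\text{on }Q_{3R/4}(x).
\end{equation}

Let $\psi$ be supported in $Q$, with $-\Delta\psi=v$ on $Q$. Extend it by odd reflections to a torus with periods of order $R$. By Fourier series, $\|\nabla^2\psi\|\lesssim\|v\|$ and $\|\nabla\psi\|\lesssim R\|v\|$ there. On a discrete circle with length of order $R$, any function satisfies
$$\max|\theta|^2\lesssim R^{-1}\|\theta\|^2+R\|\nabla\theta\|^2 .$$
A bounded neighbourhood of one hyperplane of $\mathcal K$ meets each line in a suitable coordinate direction in boundedly many points. Applying the last inequality to $\nabla\psi$ along these lines gives, for the original $\psi$, $\|\sB\nabla\psi\|^2\lesssim R\|v\|^2$. Consequently
$$\|v\|^2=\langle\nabla u,\nabla\psi\rangle=-\langle\nabla u,\sB\nabla\psi\rangle\lesssim\cN R^{1/2}\|v\| ,$$
so that $\|v\|\lesssim R^{1/2}\cN$.

Let $\eta$ be a cutoff equal to $1$ on $Q_{R/4+1}(x)$ and to $0$ outside $Q_{R/2}(x)$, with $|\nabla\eta|\lesssim1/R$. Since $\sB$ has bounded range,
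$$\cQ(\eta v,\eta v)=\cQ(v,\eta^2v)+O\bigl(R^{-1}\|\nabla v\|^2+R^{-1}\|v\|\,\|\nabla v\|+R^{-2}\|v\|^2\bigr).$$
The error is $O(R^{-1/2}\cN^2)$. The equations for $u$ and $h$ give $\cQ(v,\eta^2v)=-\langle\sB\nabla h,\nabla(\eta^2v)\rangle$. Only $O(R^{n-1})$ edges contribute to this product, so it is also $O(R^{-1/2}\cN^2)$ by \eqref{eq:h}. Coercivity and \eqref{eq:h} now give, for $1\le r\le R/4$,
$$\|\nabla u\|_{(r)}^2\le C\bigl((r/R)^n+R^{-1/2}\bigr)\|\nabla u\|_{(2R)}^2 .$$

\medskip\noindent\emph{Iteration.} Given $\varepsilon>0$, choose $t$ so small that $2Ct^n\le(t/2)^{n-2\varepsilon}$. Apply the last inequality with $r=tR$, and repeat as long as $R^{-1/2}\le t^n$. We obtain
\begin{equation}\label{eq:lip}
|\nabla u|(x)\le C_\varepsilon R^{\varepsilon-n/2}\|\nabla u\|_{(R)}
\end{equation}
whenever $\cA u=0$ on $Q_R(x)\cap\Lambda^n$ and $1\le R\le N/4$.

\medskip\noindent\emph{The kernel.} The operator $\mathcal G=\nabla\cA^{-1}\nabla^*$ is symmetric, and it is bounded on $\ell^2$ by coercivity. Let $d=|x-y|$ be large. If $q$ is supported on the edges meeting $Q_{d/4}(x)$, then \eqref{eq:lip} at $y$ gives $|\mathcal Gq|(y)\prec d^{-n/2}\|q\|$. By duality, $\|\mathcal G\delta_e\|_{(d/4)}\prec d^{-n/2}$ for each edge $e$ at $y$. Then \eqref{eq:lip} at $x$ gives $|\mathcal G\delta_e|(x)\prec d^{-n}$. For bounded $d$ we use the $\ell^2$ bound. This treats the term $\nabla^*q$.

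For the term $f$, write $\delta_y=\nabla^*q$ on $\Lambda^n$, where $q=\pm1$ along a coordinate half-line that starts at $y$ and points away from $x$. Then use $\sum_{m\ge0}(1+d+m)^{-n}\lesssim(1+d)^{1-n}$.
\end{proof}

\subsection{Induction on partitions}\label{sec:induction}

We now prove Prop.~\ref{prop:bound} for $n\ge2$, assuming it for smaller $n$.

\paragraph{The source.} We claim that
\begin{equation}\label{eq:source}
|(\Omega S)_\sigma|\prec N^{-n}\sum_{a\ne b}\sum_T\adj\,w_T ,
\end{equation}
where $T$ runs over the spanning trees of $\Pi(\sigma)$ in which no path joins the label $a$ to the label $b$.

By \eqref{eq:cum}, a term of $(\Omega S)_\sigma(y)$ corresponds to a factorization $\sigma=\rho\,(ab)\,\tau\tau'$. Here $\rho\in\Stab(y)$, the permutation $\tau$ acts on $A\ni a$, and $\tau'$ acts on $A'\ni b$. By the induction hypothesis this term is $\prec N^{-n}\adj\sum w_{T_1\cup T_2}$, where $T_1$ and $T_2$ are spanning trees of $\Pi(\tau)$ and $\Pi(\tau')$.

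The permutation $\nu=(ab)\tau\tau'$ merges the cycle of $a$ with that of $b$. So $T_1\cup T_2$ connects the blocks of $\Pi(\nu)$, and therefore those of the coarser partition $\Pi(\sigma)\vee\Pi(\rho)$.

Choose a minimal set $T_0$ of pairs, each contained in a cycle of $\rho$, that merges $\Pi(\sigma)$ into $\Pi(\sigma)\vee\Pi(\rho)$. Complete it with pairs from $T_1\cup T_2$ to a spanning tree $T$ of $\Pi(\sigma)$. Since $w_{T_0}(y)=1$, we have $w_{T_1\cup T_2}(y)\le w_T(y)$.

The labels $a$ and $b$ lie in the same block of $\Pi(\sigma)\vee\Pi(\rho)$. As $T$ is a tree on the blocks of $\Pi(\sigma)$, a path of $T$ from $a$ to $b$ could only use pairs of $T_0$. This would force $y_a=y_b$, whereas $|y_a-y_b|=1$. The claim follows.

\paragraph{The gradient.} We show by induction on $\#(\pi)$ that
\begin{equation}\label{eq:ind}
|\nabla F_\sigma|\prec N^{-n}W_\pi\qquad\text{for all }\sigma\in S_\pi .
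\end{equation}
Let $\chi$ be the orthogonal projection on $\R[S_\pi]$. From \eqref{eq:div},
$$\nabla^*(1+\chi\sB\chi)\nabla(\chi F)=\chi\,\Omega S-\nabla^*q,\qquad q=\chi\sB(1-\chi)\nabla F .$$
The operator on the left is the restriction of $\cQ$ to $\R[S_\pi]$-valued functions, so it is admissible.

If $\xi(e)\le\pi$, then $\sB(e,e')$ commutes with $\chi$, and $q(e)=0$. This always happens when $\pi=1_n$. Otherwise $\pi'=\pi\vee\xi(e)$ has fewer blocks than $\pi$, and by Lemma~\ref{lem:form}, $q(e)$ only involves $\nabla F_\tau$ near $e$ for $\tau\in S_{\pi'}$. The induction hypothesis and Lemma~\ref{lem:weights}(a) give, at $e$,
$$|q|\prec N^{-n}W_{\pi'}\lesssim N^{-n}W_\pi .$$
Apply Lemma~\ref{lem:green}, and bound the two sums by \eqref{eq:source} and Lemma~\ref{lem:weights}(c). Since $W_\sigma\lesssim W_\pi$ for $\sigma\in S_\pi$, we obtain \eqref{eq:ind}. The choice $\pi=\Pi(\sigma)$ gives the first bound of the proposition.

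\paragraph{The values.} By Lemma~\ref{lem:weights}(b), $\|F_\sigma\|_1\lesssim N\|\nabla F_\sigma\|_1\prec N^{2-\#(\sigma)}$. Lemma~\ref{lem:weights}(d) with $R=N$ gives the second bound. \qed

\section{Identification of the limit}

\subsection{Selecting the dominant triples}\label{sec:count}

By Prop.~\ref{prop:bound}, $|F(\pi,\tau)|\prec N^{\#(\pi)-n}W(\pi,\tau)$. The same bound holds when any factor $F^A_{\tau|_A}$ is replaced by its expected limit in \eqref{eq:main}.

\begin{lemma}\label{lem:count}
For every connected triple $(\rho,\pi,\tau)$ for $\sigma$,
$$\sum_{i\in\Fix(\rho)}N^{\#(\pi)-n}\,W(\pi,\tau)(i)\prec N^{2-\#(\sigma)-2g-L}.$$
\end{lemma}

\begin{proof}
A term of $W(\pi,\tau)$ is given by a spanning tree of the cycles of $\tau$ inside each block of $\pi$. Since $\pi\vee\Pi(\rho)=1_n$, the union of these trees connects the $k$ blocks of $\Pi(\rho)\vee\Pi(\tau)$. Keep $k-1$ pairs that still connect these blocks, and bound the other factors by $1$. The pairs kept form a forest on the cycles of $\rho$. By Lemma~\ref{lem:weights}(b), the sum is $\prec N^{\#(\pi)-n+\#(\rho)-k+1}$. By \eqref{eq:gL}, this exponent is $2-\#(\sigma)-2g-L$.
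\end{proof}

By Lemma~\ref{lem:split}, every triple that is not dominant therefore loses at least one power of $N$.

We apply this to the stationarity equation. Let $\phi(x)=\prod_a\phi_a(x_a)$, where each $\phi_a$ is smooth and supported in $(1/N,1-1/N)$. We evaluate $\phi$ on the lattice at $x=i/N$. Define
$$\ell_\rho(u)=\sum_{i\in\Fix(\rho)}u\,\Delta\phi+\sum_{\substack{a<b\text{ in the}\\ \text{same cycle of }\rho}}\ \sum_{i\in\Fix((ab)\rho)}\adj\,u\,\square_{ab}\phi .$$
The points in the second sum are at distance $1$ from $\Fix(\rho)$.

\begin{lemma}\label{lem:weak}
For every $\sigma$, we have $\sum\ell_\rho\bigl(F(\pi,\tau)\bigr)=0$, where the sum is over the connected triples for $\sigma$.
\end{lemma}

\begin{proof}
Take the scalar product of \eqref{eq:moments} with $\sR(\phi\,\sigma)$. The source does not contribute, because of the support of $\phi$. Move $\cL$ to the other side, and use \eqref{eq:L} and \eqref{eq:gram}. As $\sigma$ is arbitrary, we get
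$$\sum_i\Bigl(\Delta\phi+\sum_{a<b}\adj\,\square_{ab}\phi\,(ab)\Bigr)\Omega(i)M(i)=0 .$$
If $\rho'\in\Stab(i)$ and $i_a\ne i_b$, then $a$ and $b$ lie in different cycles of $\rho'$, hence in the same cycle of $\rho=(ab)\rho'$. The identity thus reads $\sum_\rho\rho\,\ell_\rho(M)=0$.

Expand $M=\sum_\pi\prod_AF^A$. Since $\phi$ is a product, each term factorizes over the blocks of $\pi\vee\Pi(\rho)$, and the differences of $\phi$ act in a single block $C$. The identity becomes
$$\sum_{\emptyset\ne C\subset[n]}\mathcal Z_C\,\mathcal M_{[n]\setminus C}=0 ,$$
where $\mathcal Z_C$ is the sum of the connected terms on $C$, $\mathcal M_{[n]\setminus C}$ collects the other factors, and $\mathcal M_\emptyset=1$. The same identity holds for every subset of the labels. By induction on $|C|$, every $\mathcal Z_C$ vanishes. The coefficient of $\sigma$ in $\mathcal Z_{[n]}$ is the sum in the statement.
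\end{proof}

The continuum counterpart of $\ell_\rho$ is
$$\bar\ell_\rho(u)=\int_{\Fix(\rho)}u\sum_{c\in\Pi(\rho)}\Bigl(\sum_{a\in c}\partial_a\Bigr)^2\phi\ dx .$$
For a fixed Lipschitz function $u$ on $[0,1]^n$, Taylor's formula and Riemann sums give
\begin{equation}\label{eq:riemann}
\ell_\rho\bigl(u(\cdot/N)\bigr)=N^{\#(\rho)-2}\bigl(\bar\ell_\rho(u)+O(N^{-1}\|\phi\|_{C^3})\bigr).
\end{equation}
The factor $2$ in front of $\partial_a\partial_b$ comes from the two cases $i_a=i_b\pm1$.

\subsection{An exact identity for nested projections}\label{sec:identity}

\begin{proposition}\label{prop:limit}
For every $\sigma$, we have $\sum\bar\ell_\rho\bigl(\kappa(\pi,\tau)\bigr)=0$, where the sum is over the dominant triples for $\sigma$.
\end{proposition}

The proof rests on an identity for $\Phi_1$, which we consider on $(0,\infty)^n$. Fix a non-empty set $I\subset[n]$, and a point with $x_a=y$ for $a\in I$ and $x_a\ne y$ for $a\notin I$. For $C\subset I$, put $C'=I\setminus C$. Let $\Phi^C(s,t)$ be the polynomial that equals $\Phi_1$ when $x_a=s$ on $C$ and $x_a=t$ on $C'$, for $s\le t$ close to $y$. The polynomial $f(y)=\Phi^C(y,y)$ does not depend on $C$. Finally let
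$$\Omega_C(u)=\sum_{\rho\text{ permutation of }C}u^{\#(\rho)}\rho,\qquad\Omega_\emptyset=1 .$$

\begin{lemma}\label{lem:saal}
As polynomials in $u$ and $v$,
$$\sum_{C\subset I}\Omega_C(u)\,\Omega_{C'}(v)\,\Phi^C(y-v,y+u)=\Omega_I(u+v)\,f(y).$$
\end{lemma}

For $I=[n]$, in the trivial representation of $S_n$, this is the Pfaff--Saalsch\"utz summation.

\begin{proof}
Once the order of the coordinates is fixed, both sides are polynomials in all the variables. We may therefore take $u$, $v$, $y-v$ and the other coordinates to be positive integers, the other coordinates lying outside $[y-v,y+u]$.

Let $z_1,z_2,\dots$ be independent standard complex Gaussian vectors in $\mathbb C^n$, and put $Z_m=\sum_{l\le m}z_lz_l^*$. The action $\sigma\mapsto\sum_i|i\rangle\langle i\sigma|$ of $\R[S_n]$ on $(\mathbb C^n)^{\otimes n}$ is faithful. In this representation, Wick's formula gives
$$\E\bigotimes_aZ_{x_a}=\Phi_1(x),\qquad \E\bigotimes_{a\in C}Z_u=\Omega_C(u).$$

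Let $X$ be an independent standard complex Gaussian matrix of size $n\times(u+v)$. Let $Y$ be the matrix with columns $z_{y-v+1},\dots,z_{y+u}$, and let $\mathsf q$ be the projection on the first $v$ coordinates of $\mathbb C^{u+v}$. Each side of the lemma is the expectation of a tensor product whose factors at $a\notin I$ are the $Z_{x_a}$. On the left side, the factor at each $a\in I$ is
$$X(1-\mathsf q)X^*Z_{y-v}+X\mathsf qX^*Z_{y+u}=XX^*Z_{y-v}+X\,\mathsf q\,(X^*Y)\,Y^* .$$
On the right side it is
$$XX^*Z_y=XX^*Z_{y-v}+X\,(X^*Y)\,\mathsf q\,Y^* .$$

Expand both tensor products, and compare the terms in which the second summand is chosen at the same $m$ labels. All other factors depend on $X$ and $Y$ only through $XX^*$ and $YY^*$. Let $U$ be an independent Haar unitary of size $u+v$. Replace $X$ by $XU$ on the left side, and $Y$ by $YU$ on the right side. This does not change the expectations.

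After averaging over $U$, with $\Theta=\E(U\mathsf qU^*)^{\otimes m}$, the $m$ chosen factors become
$$X^{\otimes m}\,\Theta\,(X^*Y)^{\otimes m}\,(Y^*)^{\otimes m}\qquad\text{and}\qquad X^{\otimes m}\,(X^*Y)^{\otimes m}\,\Theta\,(Y^*)^{\otimes m}.$$
The operator $\Theta$ commutes with the $m$-th tensor power of every unitary matrix, hence of every matrix. So the two expressions are equal.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:limit}]
Write $\Omega_C(u)=uK_C+u^2K_C^{(2)}+u^3K_C^{(3)}+\cdots$ for $C\ne\emptyset$. Let $\sum'$ denote a sum over $\emptyset\ne C\subsetneq I$. The coefficients of $u^2v$ and of $uv^2$ in Lemma~\ref{lem:saal} give
\begin{align*}
\tfrac12K_If''-K_I^{(2)}f'+{\sum}'\bigl(K_C^{(2)}K_{C'}f+K_CK_{C'}\partial_t\Phi^C\bigr)&=3K_I^{(3)}f,\\
\tfrac12K_If''+K_I^{(2)}f'+{\sum}'\bigl(K_CK^{(2)}_{C'}f-K_CK_{C'}\partial_s\Phi^C\bigr)&=3K_I^{(3)}f,
\end{align*}
with the derivatives evaluated at $s=t=y$. A permutation with three cycles splits in three ways into two cycles and one cycle, so $\sum'K_C^{(2)}K_{C'}=3K_I^{(3)}$. Add the two equations, and restore $\hbar$ through $\Phi_\hbar(x)=\hbar^n\Phi_1(x/\hbar)$. With $f$ and $\Phi^C$ now defined from $\Phi_\hbar$, we obtain
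\begin{equation}\label{eq:local}
\hbar\,K_If''+{\sum}'K_CK_{C'}(\partial_t-\partial_s)\Phi^C=0 .
\end{equation}

We deduce that
\begin{equation}\label{eq:exact}
\sum_\rho\hbar^{|\rho|}\rho\ \bar\ell_\rho(\Phi_\hbar)=0 .
\end{equation}
To see this, integrate by parts on each $\Fix(\rho)$, where $\Phi_\hbar$ is continuous and piecewise polynomial. Its distributional Laplacian consists of the pointwise second derivatives and of one jump term on each wall where two cycles $C,C'$ have the same position. The density of the jump term is $(\partial_t-\partial_s)(\Phi^C+\Phi^{C'})$.

Group these terms according to the partition $\xi$ of the labels into coinciding positions, and to the block $I\in\xi$ that is differentiated or split. Each group is the integral, over the tuples constant on the blocks of $\xi$, of $\phi$ times
$$\hbar^{n-\#(\xi)-1}\Bigl(\prod_{I'\in\xi,\ I'\ne I}K_{I'}\Bigr)\times\text{the left side of \eqref{eq:local}} .$$
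This proves \eqref{eq:exact}.

Multiply \eqref{eq:exact} on the right by $\Phi_\hbar(1,\dots,1)^{-1}$, use \eqref{eq:Phi}, and extract the connected part as in Lemma~\ref{lem:weak}. The coefficient of $\sigma$ gives
$$\sum\hbar^{|\rho|}\,\bar\ell_\rho\bigl(\hat F(\pi,\tau)\bigr)=0 ,$$
summed over the connected triples. By \eqref{eq:haar} and \eqref{eq:split}, the term of a triple equals $\hbar^{n+\#(\sigma)-2+2g+2L}\bigl(\bar\ell_\rho(\kappa(\pi,\tau))+O(\hbar)\bigr)$. The coefficient of $\hbar^{n+\#(\sigma)-2}$ is the sum in the statement.
\end{proof}

\subsection{Proof of the theorems}\label{sec:proofs}

\paragraph{Proof of Thm.~\ref{thm:entries}.} We use induction on $n$, and for fixed $n$ on $p=\#(\sigma)$. The case $n=1$ is \eqref{eq:one}. For $n\ge2$, let
$$\Psi=F_\sigma-N^{2-n-p}\kappa_\sigma(\cdot/N).$$
Since $\kappa_\sigma$ is Lipschitz and vanishes on the boundary, Prop.~\ref{prop:bound} and Lemma~\ref{lem:weights}(b) give
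\begin{equation}\label{eq:Psi}
|\nabla\Psi|\prec N^{-n}W_\sigma,\qquad\|\nabla\Psi\|_1\prec N^{1-p}.
\end{equation}

\emph{A weak estimate.} Consider the terms of Lemma~\ref{lem:weak}. By Lemma~\ref{lem:count}, the triples that are not dominant contribute $\prec N^{-p-1}\|\phi\|_{C^2}$. The triple $(\mathrm{id},1_n,\sigma)$ contributes $\sum_iF_\sigma\Delta\phi$.

In any other dominant triple, either $\pi\ne1_n$, or \eqref{eq:split} gives $\#(\tau)=p-|\rho|<p$. So the induction hypothesis applies to every factor of $F(\pi,\tau)$. Replace these factors by their limits one at a time, bounding the errors by Lemma~\ref{lem:count}. By \eqref{eq:riemann} and \eqref{eq:split}, the term equals
$$N^{-p}\,\bar\ell_\rho(\kappa(\pi,\tau))+O(N^{-p-c'}\|\phi\|_{C^3})$$
for some $c'\in(0,1)$. Subtracting $N^{-p}$ times the identity of Prop.~\ref{prop:limit}, and using \eqref{eq:riemann} once more, we get
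\begin{equation}\label{eq:weakPsi}
\Bigl|\sum_i\Psi\,\Delta\phi\Bigr|\lesssim N^{-p-c'}\|\phi\|_{C^3}.
\end{equation}

\emph{An $\ell^1$ estimate.} Let $m$ be the integer part of $N^{c'/(4n+13)}$, and let $\delta=m^{-n-3}$. For $1\le k_a\le m$, put $s_k(x)=\prod_a\sin(\pi k_ax_a)$. On the lattice, $-\Delta s_k=\lambda_ks_k$ with $\lambda_k\gtrsim N^{-2}$.

Let $\eta(x)=\prod_a\eta_0(x_a)$, where $\eta_0$ equals $1$ on $[\delta,1-\delta]$, is supported in $[\delta/2,1-\delta/2]$, and has $l$-th derivative $O(\delta^{-l})$. We apply \eqref{eq:weakPsi} to $\phi=\eta s_k$, which satisfies $\|\phi\|_{C^3}\lesssim(m/\delta)^3$.

The function $\Delta((1-\eta)s_k)$ is supported in the boundary layer of width $2\delta N$. It is $O(N^{-2}m^2/\delta)$, because $s_k$ vanishes on the boundary. Summing gradients inward from the boundary, and using \eqref{eq:Psi} and Lemma~\ref{lem:weights}(b), the sum of $|\Psi|$ over this layer is $\prec\delta^2N^{2-p}$. Hence
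$$|\langle s_k,\Psi\rangle|\prec N^{2-p}\bigl(m^2\delta+(m/\delta)^3N^{-c'}\bigr)\lesssim N^{2-p}\,m^{-n-1}.$$

Extend $\Psi$ to a $2N$-periodic function, odd in each variable, and take its Fej\'er mean of order $m$. The mean has $\ell^1$ norm $\lesssim m^n\max_k|\langle s_k,\Psi\rangle|$. The Fej\'er kernel has first absolute moment $O(N\log m/m)$, so the mean differs from $\Psi$ by $\prec(N/m)\|\nabla\Psi\|_1$ in $\ell^1$. Together,
$$\|\Psi\|_1\prec N^{2-p}/m .$$

\emph{The pointwise estimate.} Apply Lemma~\ref{lem:weights}(d) with $R=Nm^{-1/(n+1)}$, and recall that $W_\sigma\gtrsim N^{1-p}$. This gives
$$|\Psi|\prec m^{-1/(n+1)}N^{1-n}W_\sigma ,$$
which is \eqref{eq:main} for any $c<c'/((n+1)(4n+13))$.

For the last assertion of the theorem, the sum \eqref{eq:rep} has a single term when the $i_a$ are distinct, and the separation of the cycles gives $W_\sigma(i)\lesssim(\delta N)^{1-p}$. \qed

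\paragraph{Proof of Thm.~\ref{thm:traces}.} The Leonov--Shiryaev formula \cite{LS} expresses a cumulant of products as a sum over the partitions that connect the products. Here it gives
$$k_p(O_1,\dots,O_p)=\sum_{i\in\Lambda^n}\prod_ah_a(i_a/N)\sum_{\pi\vee\Pi(\sigma)=1_n}\ \prod_{A\in\pi}k_{|A|}\bigl(G_{i_ai_{\sigma(a)}},\ a\in A\bigr).$$
By \eqref{eq:rep}, the last product is the sum of $F(\pi,\tau)(i)$ over the $\tau\in S_\pi$ with $i\tau=i\sigma$. With $\rho=\sigma\tau^{-1}$, this condition means $i\in\Fix(\rho)$, and we have $\pi\vee\Pi(\rho)=\pi\vee\Pi(\sigma)$. Thus
$$k_p(O_1,\dots,O_p)=\sum_{(\rho,\pi,\tau)\text{ connected}}\ \sum_{i\in\Fix(\rho)}F(\pi,\tau)(i)\prod_ah_a(i_a/N).$$

By Lemma~\ref{lem:count}, the triples that are not dominant contribute $\prec N^{1-p}$. In a dominant triple, Thm.~\ref{thm:entries} and Lemma~\ref{lem:count} allow us to replace $F(\pi,\tau)$ by $N^{2\#(\pi)-n-\#(\tau)}\kappa(\pi,\tau)(\cdot/N)$, at a cost $o(N^{2-p})$. By \eqref{eq:split}, what remains is $N^{2-p}$ times a Riemann sum for the stated integral. \qed

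\bigskip

Thm.~\ref{thm:traces} determines every Taylor coefficient, in the limit $N\to\infty$, of $N^{-2}\log\E\exp(N\sum_lt_lO_l)$ for any finite family of traces. Our constants depend on $n$, so we do not obtain a large deviation principle at speed $N^2$. That would require bounds uniform in the order. We have also made no attempt to optimize the exponent $c$.

\end{document}
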